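\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Shallow and unlinked permutations]{An elementary proof that shallow and unlinked permutations coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{05A05; 57K10}


\begin{abstract}
A permutation is shallow if its total displacement is the sum of its length and reflection length, and unlinked if its cycle diagram is a diagram of an unlink.  Woo proved that the two conditions are equivalent, using two recursive characterizations, one of which rests on Bennequin's inequality.  We give a short direct proof by counting crossing changes.  From knot theory it needs only linking numbers and the skein relation for the quadratic coefficient of the Conway polynomial.
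\end{abstract}

\maketitle

\section{Introduction}

We compare three statistics of a permutation $w\in S_n$.  The {\bf length} $\ell(w)$ counts inversions, which are pairs $i<j$ with $w(i)>w(j)$.  The {\bf reflection length} is $\ell_T(w)=n-\cyc(w)$, where $\cyc(w)$ counts cycles.  The {\bf total displacement} is $\td(w)=\sum_i |w(i)-i|$.  Diaconis and Graham~\cite{DG} proved that the {\bf defect}
$$d(w)=\tfrac12\bigl(\td(w)-\ell(w)-\ell_T(w)\bigr)$$
is nonnegative, and they asked when it vanishes.  A permutation with $d(w)=0$ is called {\bf shallow}.

Cornwell and McNew~\cite{CM} attach a link to $w$ in the following way.  For each $i$ with $w(i)\neq i$, draw the oriented path that runs vertically from $(i,i)$ to $(i,w(i))$ and then horizontally to $(w(i),w(i))$.  We call this path the {\bf step} $i\to w(i)$.  For each fixed point $i$, draw a small circle around $(i,i)$.  At every crossing, put the vertical strand on top.  The result is the {\bf cycle diagram} $D_w$.  It represents an oriented link $L_w$ with one component for each cycle, and $w$ is {\bf unlinked} if $L_w$ is an unlink.

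We give a new proof of the following theorem of Woo~\cite{Woo}.

\begin{thm}\label{thm:main}
For every $w\in S_n$, the link $L_w$ is an unlink if and only if $d(w)=0$.
\end{thm}

For instance, $45123$ has defect $\frac12(12-6-4)=1$ and gives a trefoil, while $4312$ has defect $\frac12(8-5-3)=0$ and gives an unknot.  Both appear in Figure~\ref{fig:switch}.

Woo derives the theorem from two earlier results.  One is a recursive characterization of shallow permutations by Hadjicostas and Monico~\cite{HM}.  The other is a recursive characterization of unlinked permutations from~\cite{CM}, where it is proved using Bennequin's inequality.  The alternative route that Woo points out, through the work of Berman and Tenner~\cite{BT}, also depends on~\cite{CM}.  Cornwell and McNew~\cite{CM2} later extended the theorem by relating $d(w)$, for every $w$, to the Euler characteristic of $L_w$.  That invariant is a maximum over Seifert surfaces, so determining it requires a bound that holds for all such surfaces.

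The proof below uses none of these results, and it involves no Seifert surfaces or contact geometry.  We delete $n$ from its cycle.  If this lowers the defect by $m$, then its effect on the link is to switch $m$ crossings.  Each switch lowers a certain integer invariant that vanishes on unlinks, for the simple reason that a sequence which starts above a level and ends below it crosses that level downward more often than upward.  Both directions of the theorem, and the Diaconis--Graham inequality itself, follow by induction.

Several ideas are borrowed.  The deletion is the one used in~\cite{HM}, and Lemma~\ref{lem:defect} is a counting form of the recursion there.  The isotopy in Lemma~\ref{lem:slide} is Woo's when $m=0$, so our argument that shallow permutations are unlinked is essentially the one in~\cite{Woo}.  Computing the Conway coefficient $a_2$ by adding up linking numbers along a sequence of switches is a method of Kauffman~\cite{Kau}; see also Polyak and Viro~\cite{PV}.  Lower bounds on $a_2$ for knots whose crossings all have the same sign appear in the work of Cromwell~\cite{Cro} and Stoimenow~\cite{Sto}.  Our contribution is to match the drop in defect with explicit crossings and to estimate their linking numbers in Lemma~\ref{lem:key}.  That lemma takes the place of Bennequin's inequality and the structure theory built on it.

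In Section 2 we define the invariant and work out the effect of deleting $n$.  Section 3 proves Theorem~\ref{thm:main}.

\section{A link invariant and a recursion for permutations}

A crossing in an oriented diagram has sign $+1$ if the lower strand runs from right to left as seen when traveling along the upper strand, and sign $-1$ otherwise.  {\bf Switching} a crossing exchanges the upper and lower strands, which reverses the sign.  {\bf Smoothing} a crossing removes it by joining the incoming end of each strand to the outgoing end of the other.  In $D_w$, a crossing above the diagonal has an upward strand over a rightward one, and a crossing below the diagonal has a downward strand over a leftward one.  Hence \emph{every crossing of $D_w$ is negative}.

We quote two textbook facts.
\begin{itemize}
\item The {\bf linking number} $\lk(A,B)$ of two disjoint oriented knots is an isotopy invariant.  In any diagram, it is half the sum of the signs of the crossings between $A$ and $B$, and it is also the sum of the signs of the crossings where $B$ passes over $A$ \cite[Section 5D]{Rol}.
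\item The coefficient $a_2(K)$ of $z^2$ in the Conway polynomial is an integer invariant of knots.  It does not depend on orientation and is $0$ for the unknot.  If switching a negative crossing turns a knot $K_-$ into $K_+$, and smoothing that crossing gives the two curves $A$ and $B$, then $a_2(K_+)-a_2(K_-)=\lk(A,B)$ \cite[Chapter 8]{Lic}.  (An elementary treatment by Reidemeister moves is in \cite[Section 1]{PV}.)
\end{itemize}

For an oriented link $L$ with components $K_1,\ldots,K_r$, set
$$\lambda(L)=\sum_{s} a_2(K_s)-\sum_{s<t}\lk(K_s,K_t).$$
This is a link invariant, and it is $0$ for every unlink.  Switching a negative crossing affects only one term, and it adds to $\lambda$ the quantity
\begin{equation}\label{eq:switch}
\begin{cases}
-1 & \text{if two different components cross there,}\\
\lk(A,B) & \text{if a component crosses itself there,}
\end{cases}
\end{equation}
where $A$ and $B$ are the curves into which the smoothing divides that component.

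Now let $w\in S_n$ with $w(n)\neq n$, and put $j=w^{-1}(n)$ and $k=w(n)$.  Passing from $w$ to $w^{-1}$ exchanges $j$ and $k$ and preserves $\td$, $\ell$, and $\ell_T$.  It also preserves $\lambda(L_w)$ and the property of being unlinked, because the rotation $(x,y,z)\mapsto(y,x,-z)$ carries $L_w$ to $L_{w^{-1}}$ with all orientations reversed.  We may therefore assume that
\begin{equation}\label{eq:jk}
j\leq k<n.
\end{equation}
Let $w'\in S_{n-1}$ be the result of deleting $n$ from its cycle, so that $w'(j)=k$ and $w'(i)=w(i)$ for $i\neq j$.  Let
$$m=\#\{i : i<j \text{ and } w(i)>k\}.$$
For each $i$ in this set, the step $i\to w(i)$ passes under the step $j\to n$ at the point $(j,w(i))$.  We call these $m$ crossings {\bf marked}.  This notation and the assumption~\eqref{eq:jk} are in force in all three lemmas below.

\begin{lemma}\label{lem:defect}
We have $d(w)=d(w')+m$.
\end{lemma}

\begin{proof}
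Append the fixed point $n$ to $w'$, which changes none of the three statistics.  Then $w$ is obtained by swapping the entries $k$ and $n$, which are in positions $j$ and $n$.  The swap merges two cycles, so $\ell_T$ rises by $1$.  Also, $\td$ rises by $(n-j)+(n-k)-(k-j)=2(n-k)$.  Finally, $\ell$ rises by $1$ for the swapped pair and by $2$ for each entry that lies between the swapped entries in both position and value.  Of the $n-k-1$ values between $k$ and $n$, exactly $m$ are to the left of position $j$, so there are $n-k-1-m$ such entries.  Hence
$$2d(w)-2d(w')=2(n-k)-\bigl(1+2(n-k-1-m)\bigr)-1=2m,$$
as claimed.
\end{proof}

\begin{lemma}\label{lem:slide}
Switching the $m$ marked crossings of $D_w$ gives a diagram of $L_{w'}$.
\end{lemma}

\begin{proof}
Since $j\leq k$, the diagram $D_w$ contains the path
$$P\colon\quad (j,k)\to(j,n)\to(n,n)\to(n,k)\to(k,k).$$
Nothing crosses column $n$, so $P$ is the upper strand only at crossings $(j,h)$ with $k<h<n$.  The horizontal segment in row $h$ runs from column $w^{-1}(h)$ to column $h>j$, so such a crossing occurs exactly when $w^{-1}(h)<j$.  These are the marked crossings.

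Once they are switched, $P$ passes under everything it meets.  We can then slide it across the rectangle $[j,n]\times[k,n]$, beneath the rest of the link, until it becomes the horizontal segment from $(j,k)$ to $(k,k)$.  This segment still passes under everything it meets, so the new diagram is $D_{w'}$.  (If $j=k$, then $P$ is an entire component, and it shrinks to the small circle for the fixed point $j$ of $w'$.)
\end{proof}

\begin{figure}[htbp]
\begin{tikzpicture}[scale=0.65]
\begin{scope}
\draw[dotted] (1,1)--(5,5);
\draw (3,3)--(3,1)--(1,1)--(1,4)--(1.8,4);
\draw (2.2,4)--(4,4)--(4,2)--(3.2,2);
\draw (2.8,2)--(2,2)--(2,3);
\draw[->] (1,2)--(1,2.6);
\draw[ultra thick] (2,3)--(2,5)--(5,5)--(5,3)--(4.2,3);
\draw[ultra thick] (3.8,3)--(3,3);
\end{scope}
\begin{scope}[xshift=6cm]
\draw[dotted] (1,1)--(5,5);
\draw (3,3)--(3,1)--(1,1)--(1,4)--(4,4)--(4,2)--(3.2,2);
\draw (2.8,2)--(2,2)--(2,3);
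\draw[->] (1,2)--(1,2.6);
\draw[ultra thick] (2,3)--(2,3.8);
\draw[ultra thick] (2,4.2)--(2,5)--(5,5)--(5,3)--(4.2,3);
\draw[ultra thick] (3.8,3)--(3,3);
\end{scope}
\begin{scope}[xshift=12cm]
\draw[dotted] (1,1)--(4,4);
\draw (3,3)--(3,1)--(1,1)--(1,4)--(4,4)--(4,2)--(3.2,2);
\draw (2.8,2)--(2,2)--(2,3);
\draw[->] (1,2)--(1,2.6);
\draw[ultra thick] (2,3)--(3,3);
\end{scope}
\end{tikzpicture}
\caption{\label{fig:switch}From $D_{45123}$ to $D_{4312}$ by a switch and a slide.  The path $P$ is drawn in bold.}
\end{figure}

\begin{example}
For $w=45123$ we have $j=2$, $k=3$, $m=1$, and $w'=4312$.  The marked crossing is $(2,4)$.  Figure~\ref{fig:switch} shows the two stages of Lemma~\ref{lem:slide}.
\end{example}

\section{Proof of Main Theorem}

We first follow $\lambda$ through the switches.

\begin{lemma}\label{lem:key}
We have $\lambda(L_w)\geq\lambda(L_{w'})+m$.
\end{lemma}

\begin{proof}
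Switch the marked crossings one at a time, in any order.  By Lemma~\ref{lem:slide}, it is enough to show that each switch lowers $\lambda$ by at least $1$.  Let $c=(j,h)$ be the next crossing to be switched, so $h>k$.  By~\eqref{eq:switch}, we may assume that a component crosses itself at $c$, and we must show that the two curves obtained by smoothing $c$ satisfy $\lk(A,B)\leq-1$.

Let $A$ be the curve that leaves $c$ upward.  It follows $P$, so it contains the segment from $(n,k)$ to $(k,k)$.  The curve $B$ leaves $c$ to the right, reaches $(h,h)$, follows the steps
$$h\to w(h)\to\cdots\to j,$$
and returns up column $j$ to $c$.  This sequence avoids $n$ and $k$, since $(n,n)$ and $(k,k)$ lie on $A$.  In particular $j<k$, so the sequence starts above $k$ and ends below $k$.  Thus, if $p$ of its steps jump upward over $k$, then $p+1$ of them jump downward over $k$.

We now count the crossings where $B$ passes over $A$.  Each downward jump $i\to w(i)$ has $w(i)<k<i<n$, so it passes over $A$ at $(i,k)$.  This crossing is unmarked and hence negative.  So there are at least $p+1$ negative crossings of $B$ over $A$.  A positive crossing of $B$ over $A$ must be a marked crossing $(j,w(i))\neq c$ that has already been switched.  Its upper strand belongs to the step $i\to w(i)$, which is one of the upward jumps because $i<j<k<w(i)$.  Each step gives at most one such crossing, so there are at most $p$ of them.  Therefore $\lk(A,B)\leq p-(p+1)=-1$.
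\end{proof}

\begin{example}
For $w=45123$ and $c=(2,4)$, the curve $B$ is the square with opposite corners $(2,2)$ and $(4,4)$.  Its sequence is $4\to2$, so $p=0$.  It passes over $A$ only at $(4,3)$, and $\lk(A,B)=-1$.  Accordingly, $\lambda$ drops from $1$ for the trefoil to $0$ for the unknot.
\end{example}

The next two propositions give the two directions of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:bound}
Every $w\in S_n$ satisfies $0\leq d(w)\leq\lambda(L_w)$.  In particular, if $L_w$ is an unlink, then $d(w)=0$.
\end{proposition}

\begin{proof}
Use induction on $n$.  For $n=1$, both quantities are $0$.  If $n>1$ and $w(n)=n$, then deleting this fixed point changes neither quantity.  Otherwise we may assume~\eqref{eq:jk}.  By Lemmas~\ref{lem:defect} and~\ref{lem:key} and the inequalities for $w'$,
$$0\leq d(w')+m=d(w)\leq\lambda(L_{w'})+m\leq\lambda(L_w).$$
The last assertion holds because $\lambda$ vanishes on unlinks.
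\end{proof}

\begin{proposition}
If $w\in S_n$ has $d(w)=0$, then $L_w$ is an unlink.
\end{proposition}

\begin{proof}
Again use induction on $n$, the case $n=1$ being a single circle.  If $n>1$ and $w(n)=n$, then deleting this fixed point preserves $d$ and only removes an isolated circle from the diagram.  Otherwise we may assume~\eqref{eq:jk}.  Lemma~\ref{lem:defect} gives $d(w')+m=0$, and $d(w')\geq0$ by Proposition~\ref{prop:bound}, so $d(w')=m=0$.  Then $L_w$ is isotopic to $L_{w'}$ by Lemma~\ref{lem:slide}, and $L_{w'}$ is an unlink by induction.
\end{proof}

\begin{example}
Deleting $4$ from the shallow permutation $4312$ gives $231$.  We pass to the inverse $312$ so that \eqref{eq:jk} holds, and two more deletions give $21$ and then $1$.  Each deletion has $m=0$, so $L_{4312}$ is an unknot.
\end{example}

\end{document}
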